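\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Punctured tori in hyperbolic knot exteriors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $t$ we give a bound, independent of the knot, on the number of disjoint, non-parallel, essential tori with at most $t$ punctures and non-meridional slope in the exterior of a hyperbolic knot in $S^3$. Such bounds were known for one puncture, and for nested tori with two. It follows that an irreducible surgery on a hyperbolic knot can have many JSJ tori only if nearly all of them meet the core of the surgery many times.
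\end{abstract}

\maketitle

\section{Introduction}

Call a surface properly embedded in a knot exterior {\em $t$--small} if it is connected, orientable and essential, has genus at most one, and has between $1$ and $t$ boundary components, none of them a meridian. The purpose of this article is to bound the number of disjoint $t$--small surfaces in the exterior of a hyperbolic knot in terms of $t$ alone. See Theorem~\ref{thm:main}, and Corollary~\ref{cor:jsj} for the consequence for Dehn surgery.

The problem originates with Motegi, who asked whether the manifolds obtained by surgery on hyperbolic knots in $S^3$ have boundedly many JSJ pieces. This led to the program of finding, for each $t$, a universal bound on the number of disjoint essential $t$--punctured tori; see \cite{arr}. For $t=1$ Tsutsumi obtains the bound $7$, \cite{tsutsumi:ub}, and Valdez-S\'anchez obtains the sharp bound $5$, \cite{vs}. For $t=2$ Aranda, Ram\'irez-Losada and Rodr\'iguez-Viorato obtain the bound $6$ when the tori are nested, \cite{arr}. We know of no earlier bound for any $t\geq 3$. Haken--Kneser finiteness, and the bound of Eudave-Mu\~noz and Shor for closed surfaces in terms of Heegaard genus, \cite{es}, depend on the manifold.

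Throughout, $K\subset S^3$ is a hyperbolic knot with exterior $M$. Two surfaces in $M$ are {\em parallel} if they cobound a product whose vertical boundary lies in $\bdry M$. We fix $t\geq 1$ and set
\[ \kappa=6t+4 . \]

\begin{thm}\label{thm:main}
A collection of mutually disjoint and mutually non-parallel $t$--small surfaces in the exterior of a hyperbolic knot in $S^3$ has fewer than $(6t+4)^{16t+11}$ members.
\end{thm}

\begin{proof}
Suppose there are at least $\kappa^{16t+11}$ members. Theorem~\ref{thm:cut} cuts at least $\kappa^3$ of them down to annuli, using a short sequence of bands. Theorem~\ref{thm:end} shows that no more than $16\kappa$ of them can be cut down in this way. Since $\kappa\geq 10$, this is a contradiction.
\end{proof}

\begin{remark}
The surfaces need not be nested, their slope need not be integral, and they need not remain essential after surgery. The restrictions on genus and slope cannot be dropped. Tsutsumi constructs hyperbolic knots with arbitrarily many disjoint non-parallel Seifert surfaces of genus two, \cite{tsutsumi:large}, and hyperbolic arborescent knots can have arbitrarily many disjoint non-parallel essential Conway spheres. We have not tried to make the constant small.
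\end{remark}

\subsection{Essential tori after surgery.}
Write $K(r)$ for the result of surgery of slope $r$ on $K$, and $K^*$ for the core of the attached solid torus.

\begin{cor}\label{cor:jsj}
Suppose $K(r)$ is irreducible. In any collection of mutually disjoint and mutually non-parallel incompressible tori in $K(r)$, fewer than $(6t+4)^{16t+11}$ meet $K^*$ in at most $t$ points.
\end{cor}

\begin{proof}
Keep only the tori that meet $K^*$ at most $t$ times. If their intersection with $M$ compresses in $M$, then the boundary of a compressing disk bounds a disk in one of the tori. The two disks cobound a ball, which contains no other torus of the collection. Isotopy across the ball lowers the number of intersections of that torus with $K^*$ and leaves the others alone. So we may assume the intersection with $M$ is incompressible. Every torus meets $K^*$ because $M$ is atoroidal. An incompressible punctured torus in $M$ is $\bdry$--incompressible, and surfaces parallel in $M$ cap off to surfaces parallel in $K(r)$. Now apply Theorem~\ref{thm:main}.
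\end{proof}

This applies to the JSJ tori of $K(r)$, and to the $m-3$ disjoint vertical tori in a Seifert fiber space over $S^2$ with $m\geq4$ exceptional fibers. The number of times an essential torus must meet $K^*$ is not universally bounded, \cite{teragaito}. So Corollary~\ref{cor:jsj} does not answer Motegi's original question, and we leave the following open.

\begin{question}
Can the bound in Theorem~\ref{thm:main} be made independent of $t$?
\end{question}

\subsection{The method and its sources.}
Baker classifies the non-null homologous knots in lens spaces whose exteriors contain a once-punctured torus, \cite{baker:opt}; see also \cite{baker:small}. He puts the knot in thin position, forms the fat-vertexed graphs of intersection of the punctured torus with a Heegaard surface, and assembles their bigons into bands that reveal the shape of the knot. We follow that plan with the Heegaard sphere of $S^3$. The underlying tools are due to Gabai, \cite{gabai}, and Gordon and Litherland, \cite{gli}. Graphs of intersection with a planar surface also underlie the work on $t\leq2$.

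For large $t$ one band is not enough. We therefore cut the surfaces along the band, forget $K$, and put the boundary of what remains in thin position as a new link. To repeat the argument, the cut surfaces must be incompressible in the exterior of this link, where disks may cross $K$. We deduce this from a theorem of Scharlemann, \cite{scharlemann}. It is here that the hypotheses on genus and slope are crucial.

\section{Preliminaries}

Let $T_1,\dots,T_n$ be mutually disjoint and non-parallel $t$--small surfaces in $M$, and let $T$ be their union. They have a common slope $r$, which is not the meridian. Put $Y=K(r)$. In $Y$ each $T_i$ caps off to a sphere or a torus $\hat T_i$. Because $M$ is hyperbolic, $-t\leq\chi(T_i)<0$. Each $T_i$ is $\pi_1$--injective in $M$, and $H_1(Y)$ is cyclic.

\subsection{Curves that are trivial after surgery.}

\begin{thm}[Scharlemann, Theorem~6.1 of \cite{scharlemann}]\label{thm:sch}
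Let $Z$ be a compact orientable $3$--manifold with compressible boundary. Let $k\subset Z$ be a knot whose exterior is irreducible and $\bdry$--irreducible. If a non-trivial surgery on $k$ is reducible, then $k$ is cabled in $Z$.
\end{thm}

\begin{lemma}\label{lem:twocurves}
Let $c$ and $\gamma$ be disjoint knots in $M$, neither null homotopic in $M$.
\begin{enumerate}
\item If $c$ bounds a disk in $Y$, then $c$ is knotted in $S^3$.
\item If $c$ bounds a disk in $Y-\gamma$, then $\gamma$ does not bound a disk in $S^3-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Push both knots into $\Int M$. Let $L=c$ in the first case and $L=c\cup\gamma$ in the second, and put $Z=S^3-\Int N(L)$. No component of $L$ lies in a ball in $M$, so the exterior of $K$ in $Z$ is irreducible. It has at least two boundary components, all tori, so it is also $\bdry$--irreducible.

Surgery of slope $r$ on $K\subset Z$ gives $Y-\Int N(L)$, which is reducible. In the first case it is the connected sum of $Y$ and a solid torus, and $Y\not\cong S^3$ by \cite{gl}. In the second case a sphere around the disk separates $c$ from $\gamma$.

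If the conclusion fails, then $\bdry Z$ compresses in $Z$. By Theorem~\ref{thm:sch} $K$ is then cabled in $Z$, and so it is a trivial, torus, or cable knot in $S^3$. But $K$ is hyperbolic.
\end{proof}

\subsection{Racks.}
Suppose we are given a set $I\subset\{1,\dots,n\}$ and, for each $i\in I$, a compact $\pi_1$--injective subsurface $F_i\subset T_i$, possibly empty or disconnected. Let $F$ be their union. A {\em rack} for $F$ is a union $\A$ of finitely many disjoint annuli $S^1\times[0,1]$ in $S^3$ such that
\begin{itemize}
\item $F\cap\A=\bdry F$, and this is a union of {\em circles} $S^1\times\{z\}$ with $0<z<1$,
\item every annulus contains at least one of these circles, and
\item $F$ leaves each annulus on one side only, called its {\em front}.
\end{itemize}
We stress that $\A$ is allowed to cross $K$ and $T-F$.

Thicken each annulus slightly to its back. The resulting solid tori form a neighborhood $N(\ell)$ of a link $\ell\subset S^3$. Let $X$ be the exterior of $\ell$. Then $F$ is properly embedded in $X$, and its boundary consists of longitudes of $\ell$.

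A {\em tube curve} of $F_i$ is a component of $\bdry F_i$ that bounds a disk in $\hat T_i$ but not in $T_i$. The pair $(F,\A)$ is {\em admissible} if $|I|\geq2$, no component of $F$ is a disk, and every $F_i$ has a tube curve.

\begin{lemma}\label{lem:incomp}
If $(F,\A)$ is admissible, then $F$ is incompressible in $X$, and no component of $\ell$ bounds a disk disjoint from the other components.
\end{lemma}

\begin{proof}
Let $\gamma$ be a homotopically non-trivial simple closed curve in $F_i$, and let $c$ be a tube curve of $F_j$ for some $j\neq i$. Neither is null homotopic in $M$, and $c$ bounds a disk in $\hat T_j\subset Y-\gamma$. By Lemma~\ref{lem:twocurves}(2), $\gamma$ does not bound a compressing disk in $X$.

Suppose a component $\ell_0$ of $\ell$ bounds a disk disjoint from the others. Take $\gamma$ to be a circle on the annulus of $\ell_0$, and choose $c$ as before. If $c$ lies on the same annulus, then $c$ is unknotted. If it does not, then $\gamma$ bounds a disk in $S^3-c$. Both contradict Lemma~\ref{lem:twocurves}.
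\end{proof}

A {\em gap} is a subannulus of $\A$ between two consecutive circles. A {\em fold} at a gap $g$ is a disk in $X$, with interior disjoint from $F$, whose boundary is the union of a spanning arc of $g$ and an arc in $F$. We then say $g$ is {\em folded}.

\begin{lemma}\label{lem:fold}
If $(F,\A)$ is admissible and $g$ is folded, then $\bdry g$ is the boundary of an annulus component of $F$.
\end{lemma}

\begin{proof}
Let $E$ be the fold. Compressing $g$ along $E$ gives a disk whose boundary is the band sum in $F$ of the two circles of $\bdry g$. By Lemma~\ref{lem:incomp} this curve bounds a disk in $F$.
\end{proof}

\subsection{Bands.}\label{sec:bands}
A {\em band} for $(F,\A)$ is a rectangle $B=[0,1]\times[0,1]$ embedded in $X$ with the following two properties. Its {\em sides} $\{0,1\}\times[0,1]=B\cap\bdry X$ are arcs in $\A$ transverse to the $S^1$ factor. It meets $F$ transversally in finitely many {\em rungs} $[0,1]\times\{z\}$, each an essential arc in $F$, among them the two {\em end rungs} with $z=0,1$. The band is {\em regular} if either
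\begin{itemize}
\item[(a)] no circle of $\bdry F$ meets both sides, or
\item[(b)] each rung has both of its endpoints on a single circle.
\end{itemize}

We {\em cut} $(F,\A)$ along a regular band $B$ as follows. Let $N(B)$ be a thin neighborhood of $B$ in $X$, and let $F'$ be the closure of $F-N(B)$. Divide $\A$ along level circles just beyond the ends of the sides of $B$; there are four of these in case (a) and two in case (b). Discard the pieces that miss $F$. Each side of $B$ now spans an annulus. Remove a strip around each side, and attach two parallel copies of $B$.

The result $\A'$ lies in the boundary of $N(\ell)\cup N(B)$ and is a rack for $F'$. The last step joins two annuli into one in case (a), and turns one into at most two in case (b). Thus $\A'$ has at most three more annuli than $\A$.

Define the {\em complexity} $c(F_i)$ to be the sum of $1-2\chi$ over the components of $F_i$ that are not disks. Then $c(T_i)\leq 2t+1$. Cutting along an essential arc lowers $c$, and cutting along further arcs never raises it. A connected surface other than a disk has at most $2-\chi\leq2(1-2\chi)$ boundary circles. Hence
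\begin{equation}\label{eq:circles}
|\bdry F_i|\leq 4t+2<\kappa
\end{equation}
whenever $F_i$ has no disk components and $c(F_i)\leq 2t+1$.

\section{Graphs of intersection with a level sphere}

In this section $(F,\A)$ is admissible. Let $Q$ be a sphere that meets $N(\ell)$ in meridian disks and is transverse to $F$, with the boundary of each disk crossing each circle on its annulus once. These disks are the fat vertices of a graph $G_Q$ on $Q$, whose edges are the arcs of $Q\cap F$. Closed curves of $Q\cap F$ are ignored in forming the faces. Each vertex has one corner in each gap of its annulus, and one further {\em back corner}. A vertex is {\em good} if every edge incident to it is an essential arc in $F$.

\begin{lemma}[cf.\ Lemma~4.4 of \cite{gabai}]\label{lem:thin}
We may choose $Q$ so that $G_Q$ has a vertex and at least half of its vertices are good.
\end{lemma}

\begin{proof}
We run the argument of \cite[\S4]{gabai} and \cite[\S1]{gl}. For links it has one more case than for non-trivial knots.

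Put $\ell$ in thin position for a height function $h$ on $S^3$. Arrange that the circles of $\bdry F$ follow $\ell$ and that $h|_F$ is Morse with distinct critical values. Choose consecutive critical values $a<b$ of $h|_\ell$ with a minimum at $a$ and a maximum at $b$. Let $Q$ be a regular level between them. An inessential arc of $Q\cap F$ that is outermost in $F$ cuts off a disk, which runs along an arc of one component of $\ell$. The disk is {\em high} or {\em low} according as that arc is above or below $Q$. If some such $Q$ has neither kind of disk, then all of its vertices are good.

Otherwise, since we may arrange that there are low disks just above $a$ and high disks just below $b$, there is a height $z$ such that both kinds occur at levels arbitrarily close to $z$. Take any high disk and any low disk at levels close to $z$. Use them to move the two corresponding arcs of $\ell$ to those levels, leaving the rest of $\ell$ fixed. Gabai shows that $\ell$ can then be made thinner unless the two arcs make up an entire component $\ell_0$. So this exception occurs for every such pair. Consequently all high and low disks near $z$ lie along one component $\ell_0$, which meets the nearby levels twice.

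Let $Q$ be a regular level near $z$. Every vertex not on $\ell_0$ is good. If there were no such vertex, then the isotopy above would carry $\ell_0$ to a curve with one maximum and one minimum in a slab $S^2\times I$ disjoint from $\ell-\ell_0$. It would bound a disk there, contrary to Lemma~\ref{lem:incomp}. So there are at least two good vertices and at most two others.
\end{proof}

\begin{lemma}\label{lem:band}
Suppose that $c(F_i)\leq2t+1$ for every $i\in I$, that every annulus of $\A$ meets at least $|I|/2\kappa$ of the $F_i$, that at most $\kappa^3/3$ gaps are folded, and that $|I|\geq\kappa^8$. Then some regular band meets at least $|I|/24\kappa^6$ of the $F_i$.
\end{lemma}

\begin{proof}
Take $Q$ as in Lemma~\ref{lem:thin}. Let $v$ be the number of vertices of $G_Q$ and $p$ the number of folded gaps. Write $n_f$ for the number of corners of a face $f$. Since $Q$ is a sphere,
\[ \sum_f \bigl(n_f-2\chi(f)\bigr)=2v-4 . \]
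A monogon contributes $-1$ to this sum, a bigon contributes $0$, and any other face contributes at least $n_f/3$.

By Lemma~\ref{lem:incomp}, disk exchanges remove the closed curves of $Q\cap F$ from a monogon. So the corner of a monogon is a back corner or lies in a folded gap, and there are at most $(p+1)v$ monogons. The number of corners that do not belong to bigons is therefore less than
\[ 3\bigl(2v+(p+1)v\bigr)+(p+1)v=(10+4p)v . \]
Some good vertex $y$ has fewer than $20+8p$ of them. Together with its back corner, they divide the edges at $y$ into at most $20+8p\leq3\kappa^3$ families of parallel edges.

There are at least $|I|/2\kappa$ edge endpoints at $y$, so one family has at least $|I|/6\kappa^4$ edges. Passing to at least half of it, we may assume that it does not cross the back corner at its other end either. Its bigons form a rectangle in $Q$. After disk exchanges in the interior, this rectangle is a band with $m\geq|I|/12\kappa^4$ rungs.

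We now pass to a regular sub-band with at least $m/2\kappa$ rungs. If the two sides lie on different annuli, the band is already regular. Otherwise number the circles of their annulus in order. As $x$ runs over $m$ consecutive integers, the rungs join circle $x$ either to circle $u-x$ or to circle $x+u$, for some constant $u$.

In the first case keep the rungs with $x$ on one side of $u/2$. At least $(m-1)/2$ rungs remain, and they satisfy (a). In the second case, if $u=0$ then (b) holds. If $u\neq0$, then following rungs gives at least $m/|u|$ circles $x,x+u,x+2u,\dots$ on a single $F_i$. Hence $|u|\geq m/\kappa$ by \eqref{eq:circles}, and the first $\min\{m,|u|\}$ rungs satisfy (a).

Distinct rungs meet a given side in distinct circles. So by \eqref{eq:circles} the sub-band meets at least $m/2\kappa^2\geq |I|/24\kappa^6$ of the $F_i$.
\end{proof}

\section{Cutting down to annuli}

The goal of this section is the following.

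\begin{thm}\label{thm:cut}
Suppose $n\geq\kappa^{16t+11}$. For some $s\leq2t+1$ there are surfaces with racks $(F^j,\A^j)$ and index sets $I_j$, for $0\leq j\leq s$, and a regular band $B_j$ for each $(F^j,\A^j)$ with $j<s$, such that:
\begin{enumerate}
\item $F^0=T$, and $\A^0$ is $\bdry M$ minus a thin annulus next to a circle of $\bdry T_1$.
\item $(F^{j+1},\A^{j+1})$ is obtained from $(F^j,\A^j)$ by cutting along $B_j$, and then deleting the disk components, some of the indices $i$ with their surfaces, and the annuli that no longer meet the surface.
\item Each $\A^j$ has at most $\kappa$ annuli.
\item For $i\in I_s$, every component of $F^s_i$ is an annulus whose core is essential in $\hat T_i$.
\item $|I_s|\geq\kappa^3$.
\end{enumerate}
\end{thm}

\begin{proof}
We continue the construction while the following hold: the pair $(F^j,\A^j)$ is admissible, $|I_j|\geq\kappa^{16t+11-8j}$, each $c(F^j_i)\leq2t+1-j$, the rack has at most $3j+1$ annuli, each annulus meets at least $|I_j|/2\kappa$ of the surfaces, and at most $j\kappa^2$ gaps are folded. These hold for $j=0$; there are no folds, by Lemma~\ref{lem:fold}, since no $T_i$ is an annulus.

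Suppose they hold for $j$. Admissibility gives $c(F^j_i)\geq1$, so $j\leq2t$ and $j\kappa^2\leq\kappa^3/3$. Lemma~\ref{lem:band} supplies a regular band $B_j$. Cut along it and delete the disk components. Keep only those indices whose surfaces met $B_j$. There are $n'\geq|I_j|/24\kappa^6$ of them, and each of their surfaces has dropped in complexity. The new rack has at most $3j+4\leq\kappa$ annuli.

If at least half of these surfaces have no tube curve, keep only those, put $s=j+1$, and stop. Every boundary circle of a remaining $F^s_i$ is essential in $\hat T_i$, and this gives (4). Also $|I_s|\geq n'/2\geq|I_j|/\kappa^8\geq\kappa^3$.

Otherwise keep the $n''\geq n'/2$ surfaces that do have a tube curve. As long as some annulus meets fewer than $n''/2\kappa$ surfaces, delete that annulus and those surfaces. This happens at most $\kappa$ times, so at least $n''/2\geq|I_j|/96\kappa^6\geq|I_j|/\kappa^8$ surfaces survive. They form $F^{j+1}$. The bound on folded gaps is Lemma~\ref{lem:foldcount} below, and the other conditions are immediate. Since $j\leq 2t$ whenever the conditions hold, the construction stops with $s\leq2t+1$.
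\end{proof}

\begin{lemma}\label{lem:foldcount}
Let $(F',\A')$ be the result of cutting an admissible pair $(F,\A)$ along a regular band $B$, and suppose $\A'$ has at most $\kappa$ annuli. Let $(F'',\A'')$ be an admissible pair obtained from $(F',\A')$ by deleting components. Then $(F'',\A'')$ has at most $\kappa^2$ more folded gaps than $(F,\A)$.
\end{lemma}

\begin{proof}
Let $g''$ be a gap of $\A''$ with a fold $E$. By Lemma~\ref{lem:fold}, $g''$ and an annulus component of $F''$ form a torus. Let $P(g'')$ be the side of this torus in $S^3$ that contains $E$. It lies in front of $g''$, and the rest of the annulus containing $g''$ lies outside it. So distinct folded gaps on one annulus give disjoint sets $P(g'')$. Any other annulus of $\A'$ misses the torus. It follows that for all but at most $\kappa^2$ folded gaps $g''$, the set $P(g'')$ contains no annulus of $\A'$.

Consider such a gap. Let $N(\ell)$ and $X$ refer to $(F,\A)$. The torus misses the interior of $N(\ell)\cup N(B)$, and each component of that set lies behind an annulus of $\A'$. So $N(\ell)\cup N(B)$ lies outside $P(g'')$, and $E$ lies in the closure of $X-N(B)$.

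Make $E$ transverse to $F'$, with $E\cap g''$ crossing each circle of $\bdry F'$ in $g''$ once. An outermost arc of $E\cap F'$ cuts off a subdisk $E'$ that meets $\A'$ in a spanning arc of a gap $g'\subset g''$ of $(F',\A')$. (If there are no such arcs, take $E'=E$.) Slide this spanning arc around $g'$ until it lies in a gap $g$ of $(F,\A)$. The interior of $E'$ meets $F$ only in closed curves, which Lemma~\ref{lem:incomp} lets us remove. Thus $g$ is folded.

It remains to see that different gaps $g''$ give different gaps $g$. A gap $g$ of $(F,\A)$ can contribute to two gaps of $(F',\A')$ only if $B$ satisfies (b) and crosses $g$. In that case a rung has both endpoints on one circle of $\bdry g$. If $g$ is folded, then this circle belongs to an annulus component of $F$, and the rung is inessential. This is contrary to the definition of a band.
\end{proof}

\section{The complementary regions}

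This section supplies the other half of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:end}
If a sequence satisfies (1)--(4) of Theorem~\ref{thm:cut} with $s\leq2t+1$, then $|I_s|\leq16\kappa$.
\end{thm}

The bands $B_j$ lie in $S^3$ and may cross $K$. Lemma~\ref{lem:ibundle} shows that in most of the regions between the surfaces they nevertheless build an $I$--bundle in $Y$. Lemmas~\ref{lem:solidtori} and \ref{lem:seifert} then find exceptional fibers in these regions. In \S\ref{sec:count} we see that $S^3$ has no room for so many.

\subsection{Clear regions.}
The {\em regions} are the pieces obtained by cutting $Y$ along the $\hat T_i$ with $i\in I_s$. Say that $T_1$ is {\em marked}, as is every $T_i$ that contains an end rung of some $B_j$. There are at most $4t+3$ marked surfaces. A region $W$ is {\em clear} if it does not lie on both sides of any $\hat T_i$ and, boundary included, it is disjoint from all the marked surfaces.

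\begin{lemma}\label{lem:ibundle}
Let $W$ be a clear region and $0\leq j\leq s$. Then $W=\Pi_j\cup R_j$, where:
\begin{enumerate}
\item $\Pi_j$ is an $I$--bundle with horizontal boundary $\Pi_j\cap\bdry W$. It contains $W\cap N(K^*)$ as a union of fibers, and each of its components meets $K^*$.
\item $R_j\subset M$, and $R_j\cap\bdry W$ is the union of the $F^j_i$ with $\hat T_i\subset\bdry W$.
\item $R_j\cap\Pi_j$ is the vertical boundary of $\Pi_j$ and equals $R_j\cap\A^j$. Along it $R_j$ lies in front of $\A^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Pi_0=W\cap N(K^*)$ and $R_0=W\cap M$. The annulus $\bdry M-\A^0$ is next to $T_1$, so it is not in $W$, and (3) holds.

Assume the statement for $j$. By (2) and (3), the band $B_j$ can enter or leave $R_j$ only through its rungs in $\bdry W$. Its end rungs lie on marked surfaces, so they are not in $W$. Hence $B_j\cap R_j$ is a union of rectangles. Each has two rungs in $\bdry W$ and two sides that span vertical annuli of $\Pi_j$. We may take these sides to be fibers. Add a neighborhood of the rectangles to $\Pi_j$ and remove it from $R_j$. The circles along which $\A^j$ is divided in \S\ref{sec:bands} are next to marked surfaces, so they miss $R_j$. Thus (1)--(3) hold for the pair obtained by cutting along $B_j$.

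Suppose a disk component of the cut surface lies in $\bdry W$. Its boundary is one end of a vertical annulus in $M$. The other end is then null homotopic in $M$, so it too bounds a disk component. The two disks and the annulus form a sphere, which bounds a ball in $M$. The ball does not contain $\bdry M$, so it is a component of the complement of the $I$--bundle. Add it to the $I$--bundle as $D^2\times I$. Doing so for all disk components gives $\Pi_{j+1}$ and $R_{j+1}$.

The remaining deletions change nothing. The indices in $I_s$ are never deleted, and so neither are the annuli that their surfaces meet.
\end{proof}

For a clear region $W$ write $\Pi=\Pi_s$ and $R=R_s$.

\begin{lemma}\label{lem:solidtori}
Each component $V$ of $R$ is a solid torus. The annuli of $V\cap\Pi$ run $w(V)\geq1$ times in its longitudinal direction.
\end{lemma}

\begin{proof}
The boundary of $V$ is a union of vertical annuli of $\Pi$ and annuli of $F^s$, so it consists of tori. Let $\tau$ be one of them, pushed slightly into $V$. It separates $M$, since $M\subset S^3$. Every component of $\Pi$ meets $K^*$, so $\bdry M$ can be reached from each component of $\bdry V$ without entering $\Int V$. Therefore $\bdry V$ is connected, and $V$ is the side of $\tau$ away from $\bdry M$.

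The torus $\tau$ is not $\bdry$--parallel in $M$, for otherwise some $T_i$ would lie in a collar of $\bdry M$, while $\pi_1(T_i)$ is non-abelian and injects. So $\tau$ compresses. It does not lie in a ball, because the cores of the annuli of $F^s$ are not null homotopic in $M$. Hence $V$ is a solid torus, and for the same reason $w(V)\neq0$.
\end{proof}

\begin{lemma}\label{lem:seifert}
Let $W$ be a clear region with one or two boundary components that contains no closed one-sided surface. Then $W$ is Seifert fibered, and on each $\hat T_i\subset\bdry W$ the surface $F^s_i$ is a non-empty union of fibers. Every exceptional fiber is either the core of a component $V$ of $R$ with $w(V)\geq2$, or has order $2$. There are at least two exceptional fibers if $\bdry W$ is connected, and at least one otherwise.
\end{lemma}

\begin{proof}
If $R$ were empty, then $W$ would be an $I$--bundle in which $K^*\cap W$ consists of fibers. Either $W$ would contain a closed one-sided surface, or two of the $T_i$ would be parallel. So $R$ is not empty, and every component of $\Pi$ has vertical boundary. By Theorem~\ref{thm:cut}(4) the horizontal boundary of $\Pi$ then consists of annuli. So each component of $\Pi$ is a product over an annulus or a twisted $I$--bundle over a M\"obius band. With Lemma~\ref{lem:solidtori} this gives the Seifert fibration. Its exceptional fibers are the cores of the $V$ with $w(V)\geq2$ and the cores of the M\"obius bands.

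The base is orientable, since $W$ contains no Klein bottle. It is planar, since $H_1(Y)$ is cyclic. It is a thickening of a connected graph with a vertex for each component of $R$ and for each twisted component of $\Pi$. The edges correspond to the product components of $\Pi$ and to the vertical annuli of the twisted ones.

Every vertex of valence one carries an exceptional fiber. Otherwise it is a solid torus $V$ with $w(V)=1$, bounded by one vertical annulus and one annulus of some $F^s_i$. A meridian disk of $V$ then meets $\Pi$ in a single fiber. Extend it to $\bdry M$ by a vertical rectangle in $\Pi\cap M$. The result is a disk that meets $T_i$ in an arc joining two different components of $\bdry T_i$, and so $\bdry$--compresses $T_i$. This is impossible.

If $\bdry W$ is connected, then the graph is a tree with at least one edge, and it has two vertices of valence one. If $\bdry W$ has two components, then the graph has a vertex of valence one or is a circle. If it is a circle and every $w(V)=1$, then the $I$--bundle structure of $\Pi$ extends over $W$, and two of the $T_i$ are parallel. So in either case there is an exceptional fiber.
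\end{proof}

\subsection{Counting exceptional fibers.}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Let $e=|I_s|$, and assume $e\geq3$. Let $\Gamma$ be the graph with a vertex for each region and an edge for each $\hat T_i$ with $i\in I_s$. It is connected, and its first Betti number is at most that of $Y$, hence at most one.

Suppose $\Gamma$ has $\lambda$ vertices of valence one. Then the valences greater than two sum to at most $3\lambda$. So all but at most $4\lambda$ edges join two vertices of valence two, and we may choose at least a third of those edges to be disjoint. A {\em block} is either a region of valence one, or the union of the two regions at the ends of a chosen edge. The blocks have disjoint interiors. There are at least $\lambda+\max\{0,(e-4\lambda)/3\}\geq e/4$ of them.

At most $2(4t+3)$ blocks meet a marked surface. At most one contains a closed one-sided surface, since two disjoint such surfaces are independent in $H_2(Y;\Z/2)$.

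Consider any other block. Its regions are clear, and Lemma~\ref{lem:seifert} applies to them. If there are two, then their fibrations agree on the torus between them. So the block is Seifert fibered with at least two exceptional fibers. These cannot all have order $2$, as the block contains no Klein bottle. Therefore it contains a solid torus $V$ as in Lemma~\ref{lem:solidtori} with $w(V)\geq2$. Choose one of the vertical annuli in $\bdry V$, and assign the block to the annulus of $\A^s$ that contains it.

No annulus $A$ of $\A^s$ is assigned three blocks. For suppose it were. By Lemma~\ref{lem:ibundle}(3) the three solid tori have interiors disjoint from $A$. Shrink them so that they are disjoint and each meets $A$ in just one annulus, on the front. Their union with a collar behind $A$ is a Seifert fiber space over the disk with three exceptional fibers, embedded in $S^3$. Its boundary is incompressible in it, so its complement is a solid torus. But every Dehn filling of this space is either Seifert fibered with at least three exceptional fibers or a connected sum of three lens spaces. Neither is $S^3$.

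Since $\A^s$ has at most $\kappa$ annuli,
\[ e/4\leq 2(4t+3)+1+2\kappa\leq4\kappa . \qedhere \]
\end{proof}

\end{document}
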